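\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{corone}{Corollary~\ref{cor:inj}}
\newtheorem*{cortwo}{Corollary~\ref{cor:genus}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\inte}{\operatorname{int}}

\title{Injectivity of winding number zero satellite operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Davis and Ray showed that satellite operators of non-zero winding number are injective on suitable concordance groups, and asked what happens for winding number zero. We exhibit infinitely many winding number zero patterns $P$ such that, for \emph{all} knots $K$ and $J$, the knot $P(K)\#-P(J)$ is homotopy ribbon if and only if $K\#-J$ is homotopy ribbon. Hence, modulo the topological slice-ribbon conjecture, these operators are injective on the topological knot concordance group, and any two of their images meet in a single point. Every $P(K)$ has genus one. We deduce, with no hypothesis, that the topological slice-ribbon conjecture is equivalent to its special case for knots of genus two.
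\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot $P$ in a solid torus, called a \textbf{pattern}, assigns to each knot $K$ in $S^3$ a satellite knot $P(K)$. This assignment descends to a \textbf{satellite operator} on the smooth concordance group $\C$ and on the topological concordance group $\C^{top}$. Cochran, Davis and Ray \cite{CDR} proved that an operator of strong winding number $\pm1$ is injective on $\C^{top}$, and is injective on $\C$ if the smooth $4$-dimensional Poincar\'e Conjecture holds. They also proved that an operator of winding number $n\neq0$ is injective on $\Z[\frac1n]$-concordance classes. The first question at the end of their paper asks whether any operator of winding number zero is injective.

This is the case that contains the Whitehead double \cite[Problem 1.38]{Kirby}. It is also the case needed for the fractal picture of concordance proposed by Cochran, Harvey and Leidy \cite{CHL}, because winding number zero operators move knots deeper into the solvable filtration $\{\mathcal F_n\}$ of \cite{COT}. It is shown in \cite{CHL} that ``robust doubling operators'' are injective on a large subgroup. On the other hand, some natural winding number zero operators are not injective \cite{CD}, \cite[Section 6]{CH}. To our knowledge no winding number zero operator has been shown to be injective, or even weakly injective (meaning that $P(K)=P(U)$ forces $K=U$, where $U$ is the unknot); see \cite{HP}. The evidence so far comes from invariants. A proof of injectivity must instead \emph{construct} a slice disk for the companion out of one for the satellite. We give such a construction for homotopy ribbon disks.

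A knot $K$ is \textbf{homotopy ribbon} if it bounds a locally flat disk $\Delta\subset B^4$ for which $\pi_1(S^3-K)\to\pi_1(B^4-\Delta)$ is onto. Ribbon knots and Alexander polynomial one knots have this property. The topological form of the slice-ribbon conjecture is the following.

\begin{conj}[{\cite[Problem 4.22]{Kirby}}]\label{conj}
Every topologically slice knot is homotopy ribbon.
\end{conj}

In Section~\ref{sec:patterns} we define winding number zero patterns $P_m$, $m\geq2$. Each $P_m(U)$ is the figure-eight knot, and each $P_m(K)$ has a genus one Seifert surface with the Seifert form of the figure-eight knot. Write $-K$ for the reverse of the mirror image of $K$. We prove:

\begin{mainthm}
Let $K$ and $J$ be any knots.
\begin{itemize}
\item[a.] $P_m(K)\#-P_m(J)$ is homotopy ribbon if and only if $K\#-J$ is homotopy ribbon.
\item[b.] If $m\neq n$, then $P_m(K)\#-P_n(J)$ is homotopy ribbon if and only if both $K$ and $J$ are homotopy ribbon.
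\end{itemize}
\end{mainthm}

\begin{corone}
Assume Conjecture~\ref{conj}. Then each $P_m:\C^{top}\to\C^{top}$ is injective, and for $m\ne n$ the images of $P_m$ and $P_n$ meet only in the class of the figure-eight knot. For every $k$ there is an injective satellite operator from $\C^{top}$ into $\mathcal F_k$.
\end{corone}

\begin{cortwo}
Conjecture~\ref{conj} holds for all knots if and only if it holds for the knots of genus two with Alexander polynomial $(t^2-3t+1)^2$.
\end{cortwo}

Theorem~\ref{thm:main} and Corollary~\ref{cor:genus} are unconditional. Corollary~\ref{cor:inj} is not: we answer the question of \cite{CDR} only modulo Conjecture~\ref{conj}, and only in the topological category.

The closest earlier results known to us concern fibered knots and links. Casson and Gordon \cite{CG} described the fibered homotopy ribbon knots, and Miyazaki \cite{Miy} applied this to fibered satellites. These results do not apply here, since a satellite of winding number zero is not fibered and our companions are arbitrary. We do use the idea of \cite{CG} in Section~\ref{sec:group}. Looking for the companion in a covering space is the idea behind the work on Bing doubles in \cite{CLR,CK}, where the covers are finite.

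Our cover is infinite. It belongs to the cyclic group generated by the axis of the pattern, so one copy of each companion lifts to it and every other copy is unwrapped. In Section~\ref{sec:forms} we use Cohn's theory of free ideal rings to show that different copies do not interact algebraically. In Section~\ref{sec:surgery} we cap off the end of the cover and remove the resulting homology by surgery. That homology is carried by a region whose fundamental group has abelian image. This is essential, because the ambient group usually contains free groups, for which the failure of disk embedding has been announced \cite{OAI}. Section~\ref{sec:proof} completes the proof and Section~\ref{sec:questions} lists some questions.

\section{Satellite knots and the patterns $P_m$}\label{sec:patterns}

Manifolds are oriented and topological unless we say otherwise, and $I=[0,1]$. We write $E_K$ for the exterior of $K$ and $M(K)$ for its zero surgery. Then
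\[M(K\#-J)=E_K\cup(T^2\times I)\cup-E_J.\]

\begin{defn}
A \textbf{ribbon filling} of a closed $3$-manifold $M$ with $H_1(M)\cong\Z$ is a compact $4$-manifold $X$ such that $\partial X=M$, $H_*(X)\cong H_*(S^1)$, and $\pi_1(M)\to\pi_1(X)$ is onto.
\end{defn}

A knot $K$ is homotopy ribbon exactly when $M(K)$ has a ribbon filling. Indeed, a homotopy ribbon disk exterior is one. Conversely, adding a $2$-handle to a ribbon filling along the meridian gives a contractible manifold with boundary $S^3$. This is $B^4$ \cite{FQ}, and the cocore is the required disk.

From now on $Y$ is the exterior of the figure-eight knot $R$. It fibers with fiber a punctured torus $\Sigma$, so
\[\Gamma=\pi_1(Y)=F\rtimes\langle t\rangle,\qquad F=\pi_1(\Sigma)=\langle x,y\rangle,\]
where $t$ is the meridian. The monodromy $\varphi$ fixes the longitude $\ell\in F$. It acts on $H_1(F)$ by a matrix $A$ with characteristic polynomial $t^2-3t+1$.

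\begin{defn}
A framed knot $\eta\subset\inte Y$ is \textbf{admissible} if
\begin{itemize}
\item[i.] it represents an element of $F$ whose class in $H_1(F)$ is primitive, and
\item[ii.] the cover $\widehat Y$ of $Y$ with group $\langle\eta\rangle$ is an increasing union of compact solid tori, each having the closed lift $\widehat\eta$ as a core.
\end{itemize}
Disjoint admissible knots $\eta_1,\dots,\eta_r$ are \textbf{independent} if $\eta_i$ is not conjugate in $\Gamma$ to $\eta_j^{\pm1}$ for $i\ne j$.
\end{defn}

No $\eta_i$ is a proper power in $F$, and no eigenvalue of $A$ is a root of unity. So for an independent family the groups $C_i=\langle\eta_i\rangle$ satisfy
\begin{equation}\label{eq:mal}
C_i\cap gC_jg^{-1}=1\quad\text{unless $i=j$ and $g\in C_i$}\qquad(g\in\Gamma).
\end{equation}

\begin{lem}\label{lem:axis}
Every $w\in F$ with primitive homology class is represented by an admissible knot that misses $\Sigma$ and is unknotted in $S^3$.
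\end{lem}

\begin{proof}
Take the closed geodesic for $w$ in a hyperbolic metric on $\Sigma$, and resolve its crossings to get a knot $\eta\subset\Sigma\times(0,1)\subset Y$. We have $\widehat Y=\widehat\Sigma\times\mathbb R$, where $\widehat\Sigma$ is an increasing union of annuli about the closed lift of the geodesic. That lift is simple, so $\eta$ is admissible.

Now unknot $\eta$ in $S^3$ by crossing changes. Each is guided by an arc, which we may take to miss a spine of $\Sigma$ and hence $\Sigma$. Suppose the lift of the arc that starts on $\widehat\eta$ also ends on $\widehat\eta$. Then pass the arc through a band of $\Sigma$ whose meridian is not homologous in $S^3-\Sigma$ to a multiple of $\eta$. This does not alter the crossing change in $S^3$, and now the lifted arc ends off $\widehat\eta$. Such a crossing change moves $\widehat\eta$ by an isotopy.
\end{proof}

For $m\geq2$ put $w_m=x^myx^{1-m}y^{-1}$, and let $a_m$ be a knot representing $w_m$ as in Lemma~\ref{lem:axis}, with its zero framing. The pattern $P_m$ is the knot $R$ in the solid torus $S^3-\inte N(a_m)$. It has winding number zero because $w_m\in F$. Since $a_m$ misses $\Sigma$, the surface $\Sigma$ becomes a Seifert surface for $P_m(K)$ with the same Seifert form.

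Let $\iota$ be the automorphism of $F$ that inverts $x$ and $y$.

\begin{lem}\label{lem:words}
In $\Gamma$, the element $w_m^{\pm1}$ is never conjugate to $\iota(w_n)$, and it is not conjugate to $w_n$ if $m\neq n$.
\end{lem}

\begin{proof}
All these words have homology class $\pm x$, so a conjugating element would lie in $F$. It remains to compare $w_m$ with $w_n$, and $w_m^{-1}=yx^{m-1}y^{-1}x^{-m}$ with $\iota(w_n)=x^{-n}y^{-1}x^{n-1}y$. In each case the two words are cyclically reduced and are not cyclic permutations of one another.
\end{proof}

Let $\eta_1,\dots,\eta_r$ be disjoint framed knots in $Y$ with neighborhoods $N_i$. Given knots $K_i$, let $Y(K_1,\dots,K_r)$ be obtained by replacing $N_i$ with $E_{K_i}$. The meridian of $K_i$ goes to the framed longitude of $\eta_i$, and the longitude of $K_i$ goes to the meridian of $\eta_i$. For $\eta_1=a_m$ and $r=1$ this is the exterior of $P_m(K_1)$. Given two lists of knots, put
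\begin{equation}\label{eq:M}
M=Y(K_1,\dots,K_r)\cup(\partial Y\times I)\cup-Y(J_1,\dots,J_r).
\end{equation}
Collapsing each knot exterior to a solid torus gives a map $c:M\to\partial(Y\times I)$.

\begin{lem}\label{lem:easy}
If every $K_i\#-J_i$ is homotopy ribbon, then $M$ has a ribbon filling.
\end{lem}

\begin{proof}
In $Y\times I$, replace $N_i\times I$ by a ribbon filling of $M(K_i\#-J_i)$. This does not change the homology. The fundamental group of the result is generated by that of $Y-\bigcup N_i$ and by the knot groups, all of which come from the boundary.
\end{proof}

\section{Ribbon fillings and the figure-eight knot group}\label{sec:group}

The next result says that, as far as $\Gamma$ can see, every ribbon filling looks like $Y\times I$.

\begin{prop}\label{prop:group}
Let $X$ be a ribbon filling of $M=M(P_m(K)\#-P_n(J))$. There is a diffeomorphism $\sigma$ of $Y$, fixing $\partial Y$, such that the map $M\to Y$ given by the collapse on $E_{P_m(K)}$, and by the collapse followed by $\sigma$ on $E_{P_n(J)}$, extends over $X$. Moreover, either $\sigma$ is supported in a collar of $\partial Y$, or $\sigma$ takes each $w\in F$ to a $\Gamma$-conjugate of $\iota(w)$.
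\end{prop}

\begin{proof}
Let $G=\pi_1(X)$, and let $M_\infty\subset X_\infty$ be the infinite cyclic covers. The Alexander module of $M$ is that of $R\#-R$, so $H_1(M_\infty)\cong\Z^4$. Since $H_1(X_\infty,M_\infty)=0$ and $H_2(X_\infty,M_\infty)$ is $\Z[t^{\pm1}]$-torsion, duality gives $H_2(X_\infty)=0$. By Milnor duality \cite{Mil}, $H_1(X_\infty;k)$ has dimension two for every field $k$. Hence the commutator subgroup $G'$ has $H_1(G')\cong\Z^2$ and $H_2(G')=0$. By Stallings' theorem \cite{Sta} it has the lower central quotients of a free group of rank two.

Let $Q=G'/\bigcap_j\gamma_jG'$. This group is torsion-free and embeds in its pro-$2$ completion, which is free of rank two. The groups of $K$ and $J$ map into $G'$, and they have cyclic image in any nilpotent quotient. So their commutator subgroups die in $Q$. Therefore $\pi_1(M_\infty)\to Q$ factors through an epimorphism $\pi_1(S)\to Q$, where $S=\Sigma\cup-\Sigma$ is the genus two fiber of $\partial(Y\times I)$.

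We claim that the $Q$-cover of $S$ is planar. An open subgroup $\mathfrak U$ of index $d$ in the pro-$2$ completion is free of rank $d+1$, and the corresponding cover $S_{\mathfrak U}$ has genus $d+1$. The map $H^1(\mathfrak U;\F_2)\to H^1(S_{\mathfrak U};\F_2)$ is injective. Its image is isotropic because $H^2(\mathfrak U;\F_2)=0$, and so is Lagrangian. Loops coming from the $Q$-cover annihilate this image, so any two of them have even intersection number in $S_{\mathfrak U}$. Every compact subset of the $Q$-cover embeds in some $S_{\mathfrak U}$, and the claim follows.

By Maskit's planarity theorem \cite{Mas}, the kernel of $\pi_1(S)\to Q$ is normally generated by powers of disjoint simple loops. As $Q$ is torsion-free, it is normally generated by the loops themselves. Two of them are homologically independent, since $H_1(Q)\cong\Z^2$. Thus $Q$ is generated by two elements. Having the lower central quotients of a free group of rank two, it is free.

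The two halves of $S$ give homomorphisms $\alpha,\alpha':F\to Q$ with $\alpha(\ell)=\alpha'(\ell)$. Both intertwine $\varphi$ with the automorphism $\psi$ of $Q$ given by conjugation by $t$. The characteristic polynomial of $\psi$ on $H_1(Q)$ is therefore the irreducible polynomial $t^2-3t+1$, and at least one of $\alpha,\alpha'$ is injective on homology. So $\alpha(\ell)\ne1$.

Now $\psi$ is induced by an Anosov map of a punctured torus, and such a map fixes only peripheral conjugacy classes. So $\alpha(\ell)$ is conjugate to $[u,v]^k$ for a basis $u,v$ of $Q$. A non-trivial commutator in a free group is not a proper power \cite{Sch}, so $k=\pm1$. By Nielsen's commutator test, $\alpha$ and $\alpha'$ are isomorphisms.

Identify $Q$ with $F$ by $\alpha$. We obtain a homomorphism $G\to Q\rtimes\langle t\rangle=\Gamma$. On the first side of $M$ it is induced by the collapse. On the second it is the collapse followed by the automorphism $\sigma$ that is $\alpha^{-1}\alpha'$ on $F$ and fixes $t$ and $\ell$. By Waldhausen's theorem \cite{Wald}, $\sigma$ is induced by a diffeomorphism fixing $\partial Y$. The extension over $X$ exists because $Y$ is aspherical.

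Finally, $\sigma$ acts on $H_1(F)$ by an element of the centralizer $\{\pm A^j\}$ of $A$ in $SL_2(\Z)$, and an automorphism of $F$ that is trivial on homology is inner. If the sign is $+$, then $\sigma$ is conjugation by some $t^j\ell^{j'}$, which is realized in a collar of $\partial Y$. If the sign is $-$, we are in the second case.
\end{proof}

\section{Satellite knots and induced intersection forms}\label{sec:forms}

Throughout this section and the next we assume the following.
\begin{itemize}
\item[$(*)$] The knots $\eta_1,\dots,\eta_r$ are admissible and independent. The manifold $M$ of \eqref{eq:M} has a ribbon filling $X$, with trivial Kirby--Siebenmann invariant, over which $c:M\to Y\times I$ extends.
\end{itemize}

A sequence of crossing changes from $U$ to $K$ presents $E_K$ as the result of $\pm1$ surgeries on null-homotopic curves in a solid torus $N$. The trace $V_K$ is a cobordism rel boundary from $N$ to $E_K$, made of $2$-handles. We call it a \textbf{plug}. It has fundamental group $\Z$ and retracts to $N$. We allow ourselves to enlarge a plug by blow-ups of either sign.

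Glue plugs to $X$ along all the $E_{K_i}$ and $E_{J_i}$, and call the result $X^+$. Then $\partial X^+=\partial(Y\times I)$, and $\pi_1(\partial X^+)\to\pi_1(X^+)$ is onto. By $(*)$ the identity of the boundary extends to a degree one map
\[f:X^+\to Y\times I.\]
After slightly enlarging the $N_i$, we may assume that $f$ sends the two plugs belonging to $\eta_i$ into $(\inte N_i)\times I$.

Let $S_i$ be the second homology of these two plugs with coefficients in $\Z[C_i]$. It is free. The determinant $\Delta_i\in\Z[C_i]$ of its intersection form has augmentation $\pm1$. We write $\lambda$ for equivariant intersection forms, and we put $B=(Y\times\{0\})\cup(\partial Y\times I)\subset\partial X^+$.

\begin{prop}\label{prop:form}
After blowing up the plugs, $X^+$ is smoothable and the following hold.
\begin{itemize}
\item[a.] $H_*(X^+,B;\Z\Gamma)$ is concentrated in degree two, where it equals $H=H_2(X^+;\Z\Gamma)$.
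\item[b.] $H$ has a finite $\Z\Gamma$-basis $\{b_{i,s}\}$ that is orthonormal: distinct members are orthogonal, and $\lambda(b_{i,s},b_{i,s})=\pm1$.
\item[c.] For each $i$, the $\Z[C_i]$-span $H_i$ of the $b_{i,s}$ satisfies $\Delta_iH_i\subset S_i\subset H_i$.
\end{itemize}
\end{prop}

The point is part c., which says that the form of $X^+$ splits as a sum over the lifts of the axes. We need two algebraic lemmas.

\begin{lem}\label{lem:diag}
A non-singular Hermitian form on a finitely generated projective module over $\Z[\Z]$ or $\Z[\Z^2]$ has an orthonormal basis after adding copies of $\langle1\rangle$ and $\langle-1\rangle$.
\end{lem}

\begin{proof}
Finitely generated projective modules over these rings are stably free. By the splitting theorem for Laurent extensions \cite{MR}, the two Witt groups are $L^0(\Z)\oplus L^{-1}(\Z)$ and $L^0(\Z)\oplus L^{-1}(\Z)^2\oplus L^{-2}(\Z)$. Since $L^{-1}(\Z)=L^{-2}(\Z)=0$ \cite[Section 4.3]{Ran}, both are generated by $\langle1\rangle$. The groups $\Z$ and $\Z^2$ have no $2$-torsion, so a metabolic form is stably a sum of hyperbolic planes and copies of $\langle1\rangle\oplus\langle-1\rangle$. Such a sum becomes diagonal after adding $\langle1\rangle$.
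\end{proof}

The ring $\Q F$ is a free ideal ring, so submodules of free modules are free. A \textbf{torsion module} is the cokernel of a full square matrix. In particular, the cokernel of a square matrix with invertible augmentation is one. We use the following facts from \cite[Chapter 3]{Cohn}. Kernels, images and cokernels of maps between torsion modules are torsion modules. The resulting abelian category has finite length. The torsion submodules of $\Q F/\Q Fu$ come from factorizations of $u$.

\begin{lem}\label{lem:induced}
Let $D_1,\dots,D_q\subset F$ be cyclic subgroups whose generators are primitive in $H_1(F)$. Suppose that $D_j\cap gD_{j'}g^{-1}=1$ for $g\in F$ unless $j=j'$ and $g\in D_j$. Let $A_j$ be finite-dimensional $\Q D_j$-modules with zero coinvariants. Then every torsion submodule of $\mathcal A=\bigoplus_j\Q F\otimes_{D_j}A_j$ has the form $\bigoplus_j\Q F\otimes_{D_j}L_j$ with $L_j\subset A_j$.
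\end{lem}

\begin{proof}
Let $D=\langle d\rangle$ be one of these subgroups. We first show that an irreducible element $u\in\Q D$ stays irreducible in $\Q F$. Choose $\epsilon:F\to\Z$ with $\epsilon(d)=1$. This identifies $F/D$ with $\ker\epsilon$, on which $h\in F$ acts by $z\mapsto hzd^{-\epsilon(h)}$. So a bi-order on $F$ gives an $F$-invariant order on $F/D$.

Suppose $u=ab$. Let $g_+D$ and $g_-D$ be the largest and smallest cosets that meet the support of $b$. As $\Q F$ is a domain, the support of $ab$ meets both $\max hg_+D$ and $\min hg_-D$, where $h$ runs over the support of $a$. These two cosets are different unless $g_+D=g_-D$. Hence $b\in g_+\Q D$ and $ag_+\in\Q D$, and one of $a,b$ is a unit.

It follows that $\mathcal A$ has a composition series, in the category of torsion modules, with factors $\Q F\otimes_{D_j}V$ where $V$ is simple. By the Jordan--H\"older theorem, a non-zero torsion submodule contains a copy of one of these factors. The group $D_j$ acts freely on all the cosets $gD_{j'}$ other than $D_j$ itself. So the $\Q D_j$-torsion of $\mathcal A$ is $A_j$, and the copy is induced from a submodule of $A_j$. Divide by it and induct on the length.
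\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
The map $f$ is a homeomorphism on the boundary, and $H_1(X^+,\partial X^+;\Z\Gamma)=0$. By \cite[Chapter 2]{Wall}, its homology kernel is concentrated in degree two, where it is finitely generated and projective with non-singular form. Since $Y$ is aspherical, the kernel is $H$. This proves a.

Let $S=\bigoplus_i\Z\Gamma\otimes_{C_i}S_i$. Excision and duality in the plugs identify $H_2(X^+,X;\Z\Gamma)$ with the dual module $S^*$. We thus have maps
\[S\longrightarrow H\overset{\theta}{\longrightarrow}S^*\]
whose composite is the adjoint of the form on $S$. Because $X$ is a homology circle, $\theta$ is an isomorphism after augmentation.

Strebel's lemma \cite{Str} says the following, for any field $k$ and any group having a descending series with torsion-free abelian quotients: a map of projective modules over the group algebra is injective if it is injective after augmentation. Hence $\theta$ is injective over $k\Gamma$ and over $k[t^{\pm1}]$, for every $k$. So we may regard $S\subset H\subset S^*$. The module $\mathcal B=S^*/H$ has no $\Z$-torsion, and
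\begin{equation}\label{eq:tor}
\operatorname{Tor}_1^{\Q F}(\Q,\mathcal B\otimes\Q)=0.
\end{equation}

As a $\Q F$-module, $(S^*/S)\otimes\Q$ is a sum of modules induced from the subgroups $t^jC_it^{-j}$. Let $\mathcal A$ be a finite subsum. By \eqref{eq:mal} it satisfies the hypotheses of Lemma~\ref{lem:induced}. Its image $\mathcal A'$ in $\mathcal B\otimes\Q$ is finitely generated and has $\Q\otimes_F\mathcal A'=0$. It also has $\operatorname{Tor}_1(\Q,\mathcal A')=0$, by \eqref{eq:tor} and because $\Q F$ is hereditary. So in a free resolution of length one of $\mathcal A'$ the matrix is square, with invertible augmentation. Thus $\mathcal A'$ is a torsion module, and so is the kernel of $\mathcal A\to\mathcal A'$. By Lemma~\ref{lem:induced} that kernel is induced.

Since $\mathcal B$ has no $\Z$-torsion, we conclude that $H/S$ is the sum of its intersections with the summands $g\otimes(S_i^*/S_i)$ of $S^*/S$. That is,
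\[H=\bigoplus_i\Z\Gamma\otimes_{C_i}H_i,\qquad S_i\subset H_i\subset S_i^*,\]
and in particular $\Delta_iH_i\subset S_i$.

Let $u\in H_i$ and $v\in gH_j$. Then $\Delta_i\lambda(u,v)=\lambda(\Delta_iu,v)$ vanishes unless $j=i$ and $g\in C_i$, and in that case it lies in $\Z[C_i]$. The same is then true of $\lambda(u,v)$. So the form on $H$ is the orthogonal sum of forms induced from the $H_i$. Hence each $H_i$ is projective and non-singular.

A blow-up in a plug adds $\langle\pm1\rangle$ to both $S_i$ and $H_i$, so b. and c. follow from Lemma~\ref{lem:diag}. Finally, $X^+$ has trivial Kirby--Siebenmann invariant, so it is smoothable after adding copies of $S^2\times S^2$ \cite[Section 8.6]{FQ}. This too can be done by blow-ups.
\end{proof}

\section{Surgery at the end of a covering space}\label{sec:surgery}

\begin{thm}\label{thm:extract}
Under the hypothesis $(*)$, each $K_i\#-J_i$ is homotopy ribbon.
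\end{thm}

We will use topological surgery in the following form. Here $\widetilde\mu$ is the reduced self-intersection number. That the disk embedding theorem needs only the \emph{image} of a fundamental group to be good is a known observation; compare \cite[Section 3]{CP}.

\begin{lem}\label{lem:surgery}
Let $W$ be a compact connected $4$-manifold. Let $\mathcal U\subset W$ be a connected open set such that $\pi_1(\mathcal U)$ has abelian image in $\pi_1(W)$. Suppose that $H_2(W;\Z)$ has a basis of immersed spheres $u_1,\dots,u_q$ in $\mathcal U$ that are orthonormal, with $\widetilde\mu(u_i)=0$, over $\Z[\pi_1\mathcal U]$. Then there is a compact $4$-manifold $W'$ with $\partial W'=\partial W$, with $\pi_1(W')\cong\pi_1(W)$ compatibly with the boundary, and with $H_2(W';\Z)=0$.
\end{lem}

\begin{proof}
Blow up $q$ times inside $\mathcal U$, so that the $i$-th new class $E_i$ has square $-\lambda(u_i,u_i)$. The spheres $e_i=u_i+E_i$ have vanishing intersection and self-intersection numbers in $\mathcal U$, and the $\pm E_i$ are algebraic duals for them. No $e_i$ has a framed dual, since $\sum e_i$ is characteristic.

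Pair the double points of the $e_i$ by framed Whitney disks in $\mathcal U$. The Kervaire--Milnor invariant of the $e_i$ vanishes if the interiors of these disks meet $\bigcup e_i$ in an even number of points \cite[Section 1]{KPRT}. Replacing one $\CP^2$ summand by the Chern manifold $*\CP^2$ changes this parity \cite[Section 10.8]{FQ}. So we may assume that the invariant vanishes.

The proof of the surface embedding theorem in \cite{KPRT} now proceeds by finite constructions, valid for any fundamental group, which we carry out in $\mathcal U$. They provide geometric duals for the $e_i$. They also provide Whitney disks in $\mathcal U-\bigcup e_i$ that satisfy the algebraic hypotheses of the disk embedding theorem there.

The proof of the disk embedding theorem \cite[Section 5.1]{FQ}, \cite{PRT} has two parts. The first builds capped gropes from the given disks and their duals. It is valid for any group, and we again carry it out in $\mathcal U$. The second part, which we carry out in $W-\bigcup e_i$, refers to the group once. It applies the defining property of a good group to the homomorphisms from the fundamental groups of those capped gropes to $\pi_1(W-\bigcup e_i)=\pi_1(W)$. In our case these homomorphisms have abelian image, and abelian groups are good.

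Hence the $e_i$ are represented by disjoint framed embedded spheres with geometric duals. Surgery on them gives $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
We treat $i=1$ and write $C=C_1$, $K=K_1$, $J=J_1$. Take $X^+$ as in Proposition~\ref{prop:form}, with a smooth triangulation, and take $f$ smooth.

\medskip\noindent\textbf{Step 1: the cover.}
Let $\widetilde Y$ and $\widetilde X$ be the $\Gamma$-covers of $Y$ and $X^+$, and put $\widehat Y=C\backslash\widetilde Y$ and $Z=C\backslash\widetilde X$. The map $f$ gives proper maps $\widetilde X\to\widetilde Y$ and $Z\to\widehat Y$. We say that a set \emph{lies over} its image under these maps. We keep the letter $B$ for the preimage of $B$ in $Z$.

Call the components of the preimage of $\bigcup N_i$ in $\widetilde Y$ \emph{tubes}. The \emph{central} tube, which is fixed by $C$, covers a compact solid torus $\widehat N\subset\widehat Y$. By \eqref{eq:mal}, every other tube embeds in $\widehat Y$. So $Z$ contains two compact \emph{central plugs}, lying over $\widehat N$, and all its other plugs are simply connected.

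Let $T=\partial\widehat N$. By admissibility, $\widehat Y$ is exhausted by solid tori $Y_1\subset Y_2\subset\cdots$ with $Y_j-\inte\widehat N\cong T\times I$. We take $f$ transverse to $T$ and to the frontiers of the $Y_j$. Let $Z_j$ be the part of $Z$ over $Y_j$, and let $Z^{out}$ be the part over $\widehat Y-\inte\widehat N$. A deformation retraction of $\widehat Y-\inte\widehat N$ gives a map
\[\tau:Z^{out}\to T.\]
Thus $Z^{out}$ has homology with coefficients in $\Lambda=\Z[\pi_1T]\cong\Z[\Z^2]$. The associated cover is an infinite cyclic cover of the part of $\widetilde X$ that lies over the complement of the central tube.

\medskip\noindent\textbf{Step 2: blocks.}
Represent the $b_{i,s}$ by simplicial cycles. By Proposition~\ref{prop:form} there are $\Z\Gamma$-linear operators $D$ and $\pi$ on $C_*(X^+,B;\Z\Gamma)$ with
\begin{equation}\label{eq:homotopy}
1=\partial D+D\partial+\pi.
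\end{equation}
Here $\pi$ vanishes outside degree two, and it sends each $2$-simplex to a combination of translates of the cycles $b_{i,s}$.

Also choose a path from each vertex of $X^+$ to $\partial X^+$. Since $\pi_1(\partial X^+)\to\pi_1(X^+)$ is onto, each edge, extended by these paths, can be deformed into $\partial X^+$ rel endpoints. Choose such a deformation for each edge.

Fix a compact connected set $\K\subset\widetilde X$ that contains the following:
\begin{itemize}
\item a lift of each simplex, together with the chains that $D$ and $\pi$ assign to it;
\item the paths and deformations attached to these lifts;
\item the cycles $b_{i,s}$;
\item a lift of each handle of each plug, and cycles in the plugs representing a basis of each $S_i$.
\end{itemize}
We call the translates $g\K$, and their images in $Z$, \emph{blocks}.

Choose a compact simply connected set $\K'\subset\widetilde Y$ such that all blocks meeting $\K$ lie over $\K'$. Take it large enough to contain, for each tube that meets the image of those blocks, a connected segment of the tube containing the intersection. A block $g\K$ is \emph{remote} if $g\K'$ misses the central tube. All but finitely many blocks of $Z$ are remote.

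The coefficient system $\Lambda$ is trivial on a remote block, compatibly with all blocks that overlap it. Therefore $D$, $\pi$ and \eqref{eq:homotopy} make sense with $\Lambda$ coefficients wherever the blocks are remote. After passing to a subsequence of the $Y_j$, we may assume:
\begin{equation}\label{eq:blocks}
\text{all non-remote blocks lie in $Z_1$, and a block meeting $Z_j$ lies in $Z_{j+1}$.}
\end{equation}

\medskip\noindent\textbf{Step 3: moving homology away from the companions.}
The group $H_2(Z;\Z)$ is free on the images $b_\gamma$ of the classes $gb_{i,s}$, indexed by $\gamma=(Cg,i,s)$. Call $\gamma$ \emph{central} if $i=1$ and $g\in C$. Since $\Delta_1$ has augmentation $\pm1$, the central $b_\gamma$ are homologous to cycles in the central plugs. The other $b_\gamma$ are distributed among the non-central tubes. Those belonging to the tube $gC_i$ are the images of $g\eta_i^jb_{i,s}$ for $j\in\Z$.

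For each non-central tube in $\widehat Y$, choose a lift to the universal cover of $\widehat Y-\inte\widehat N$. This choice lifts two kinds of cycle to $\Lambda$-cycles: the translates of the chosen cycles in the plugs over that tube, and those $b_\gamma$ belonging to the tube whose blocks are remote. We call these $\Lambda$-cycles \emph{pieces}.

We claim that the $\Lambda$-intersection number of two pieces equals their integer intersection number in $Z$. For two plug cycles this holds because the plugs over different tubes are disjoint and simply connected. Now suppose one piece is remote. Whenever lifts of the two pieces to $\widetilde X$ meet, they lie over a simply connected set $g\K'$ that misses the central tube. So all their intersection points carry the same element of $\pi_1(T)$. If the lifts belong to different tubes of $\widetilde Y$, the algebraic count of these points is zero by Proposition~\ref{prop:form}. If they belong to the same tube, the element is trivial, because $g\K'$ contains the segment of the tube joining them. This proves the claim.

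Call a non-central $\gamma$ \emph{exceptional} if its block meets $Z_{10}$. There are finitely many such $\gamma$. If $\gamma$ is neither central nor exceptional, let $x_\gamma$ be the piece lifting $b_\gamma$.

For the exceptional indices we use the following fact. For any $j_0$, the abelian group $\Z[C_i]/(\Delta_i)$ is generated by the $\eta_i^j$ with $|j|\geq j_0$. Indeed, the quotient by these elements is finitely generated. It vanishes modulo every prime $p$, because $\F_p[C_i]/(\Delta_i)$ is finite and so $\eta_i$ has finite order in it.

So we can write $1=\Delta_iq+\sum_{|j|\geq j_0}n_j\eta_i^j$ with $q\in\Z[C_i]$. By Proposition~\ref{prop:form}c., an exceptional $b_\gamma$ is then homologous to a sum of plug cycles and non-exceptional $b_{\gamma'}$, all belonging to the same tube. Let $x_\gamma$ be the corresponding sum of pieces.

We now have orthonormal $\Lambda$-cycles $x_\gamma$ lifting the classes of all the non-central $b_\gamma$. They are carried by $Z-Z_{10}$, the boundary of $Z^{out}$, and finitely many handles of non-central plugs. Fix $k\geq13$ so that $Z_k$ contains these handles and all the exceptional $x_\gamma$.

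\medskip\noindent\textbf{Step 4: capping off the end.}
Take $n\gg k$. Below we need finitely many homotopies and homologies that do not depend on $n$, and we assume that they lie in $Z_{n-4}$.

The boundary of $Z_n$ consists of the two \emph{sides} $Y_n\times\{0,1\}$ and a $3$-manifold $\Phi$ with $\partial\Phi=\partial Y_n\times\{0,1\}$. Remove from $Z_n$ thin neighborhoods of finitely many generic arcs of $Z_n-Z_{n-3}$ with ends on $\Phi$, keeping the names $Z_n$ and $\Phi$. Choose the arcs so that every path in $Z_n-Z_{n-3}$ with ends on $\partial Z_n$ can then be deformed into $\partial Z_n$ within that region. Together with the deformations of Step 2, this gives for $1\le j\leq k$:
\begin{equation}\label{eq:paths}
\parbox{0.8\textwidth}{a path in $Z_n-Z_{j+1}$ with ends on $\partial Z_n$ can be deformed into $\partial Z_n$, rel endpoints, within $Z_n-Z_j$.}
\end{equation}

The closed $3$-manifold $\Phi\cup(T\times I)$ maps to $T$, by $\tau$ and the projection. Since $\Omega_3(T^2)=0$, it bounds a compact connected smooth $4$-manifold $\Omega$ over $T$. After surgery on circles, $\tau:\pi_1(\Omega)\to\pi_1(T)$ is an isomorphism. Put
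\[W^+=Z_n\cup_\Phi\Omega,\qquad W=W^+-(\text{central plugs}).\]
Then $\partial W=E_K\cup(T\times I)\cup-E_J=M(K\#-J)$. Outside $\widehat N$ each side is a collar on a torus in $\partial\Omega$. Hence
\[\Omega'=\Omega\cup(\partial Z_n\cap Z^{out})\]
deformation retracts to $\Omega$.

We claim that $\pi_1(\partial W)\to\pi_1(W)$ is onto. Let $Z^\circ$ be $Z$ minus the central plugs. It is a cover of the ribbon filling $X$ with simply connected plugs attached, so $\pi_1(\partial Z^\circ)\to\pi_1(Z^\circ)$ is onto. As $n$ is large, paths in $Z^\circ\cap Z_4$ with ends on the boundary can be deformed into the boundary within $Z^\circ\cap Z_{n-4}$. Paths further out are handled by \eqref{eq:paths}. So $\pi_1(W)$ is generated by $\pi_1(E_K\cup\Omega'\cup E_J)$, which proves the claim.

It follows that $H_1(\partial W)\to H_1(W)$ is an isomorphism, since $W$ maps to $\widehat Y$. So $H_3(W)=0$, and $H_2(W)$ is free with non-singular form. Also $H_2(W^+)$ is the direct sum of $H_2(W)$ and the second homology of the central plugs.

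Let $\Omega''$ be a thin open neighborhood of the union of $\Omega'$ and the finitely many handles of Step 3. The handles are attached along null-homotopic curves, so $\pi_1(\Omega'')\cong\pi_1(T)$. Let $\mathcal U_j$ be the component of $\Omega''\cup(Z_n-Z_j)$ that contains $\Omega$.

A loop in $\mathcal U_{j+3}$ is a product of paths in $\Omega''$ and paths in $Z_n-Z_{j+3}$. Join their endpoints to $\Omega'$ by paths lying both in $\Omega''$ and in a block, and apply \eqref{eq:paths}. This shows:
\begin{equation}\label{eq:tame}
\pi_1(\mathcal U_{j+3})\to\pi_1(\mathcal U_j)\ \text{ factors as }\ \pi_1(\mathcal U_{j+3})\overset{\tau}{\to}\pi_1(T)\to\pi_1(\mathcal U_j)\qquad(j=1,4,7).
\end{equation}

\medskip\noindent\textbf{Step 5: cutting cycles.}
Let $B'=B\cap Z_n\cap Z^{out}$, which is homotopy equivalent to $T$. Define the \emph{outer region}
\[O=\Omega\cup B'\cup(Z_n-Z_{k+2})\subset\mathcal U_{10}.\]
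Let $\mathcal J$ be the finite set of non-central $\gamma$ whose blocks meet $Z_{k+3}$. The other $x_\gamma$ lie outside $Z_{k+3}$. By \eqref{eq:blocks}, no $x_\gamma$ meets both $Z_{k+1}$ and $Z-Z_{k+2}$.

Let $z$ be a simplicial $2$-cycle in $W^+$, and let $z'$ be the part of $z$ on the simplices of $Z$ that meet $Z_{k+3}-Z_k$. By \eqref{eq:homotopy}, $z$ is homologous modulo $B$ to
\[\pi z'+(z-z'+D\partial z').\]
The first term is a combination of the $x_\gamma$. By \eqref{eq:blocks}, the second is the sum of a cycle of $(Z_{k+1},B\cap Z_{k+1})$ and a cycle of $(O,B')$. In each of these pairs the subspace is a homotopy retract, so both classes come from absolute classes. Since $B\cap Z_n$ is homotopy equivalent to a circle, nothing in $H_2$ is lost by working modulo $B$.

Next, as $n$ is large, every class in $H_2(Z_{k+1})$ is homologous in $W^+$ to a combination of the $b_\gamma$. The central $b_\gamma$ come from the central plugs. We conclude:
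\begin{equation}\label{eq:generate}
\text{$H_2(W;\Z)$ is generated by $H_2(O;\Z)$ and the $x_\gamma$ with $\gamma\in\mathcal J$.}
\end{equation}

\medskip\noindent\textbf{Step 6: a non-singular form.}
We use an auxiliary manifold. Start with $(Z_n\cap Z^{out})\cup\Omega$, and cap off the hypersurface lying over $T$ just as $\Phi$ was capped off. By \eqref{eq:paths}, surgeries on finitely many circles in this new cap and in $Z_k$ make $\tau$ an isomorphism on fundamental groups. We take these circles to miss $O$ and the $x_\gamma$. Call the result $\widehat W$. Its \emph{inner region} is the part that comes from the new cap and $Z_{k+1}$.

The boundary of $\widehat W$ is a $3$-torus, and $\tau$ extends to a degree one map $\widehat W\to T\times D^2$ that is a homeomorphism on the boundary. By \cite[Chapter 2]{Wall}, $\widehat H=H_2(\widehat W;\Lambda)$ is finitely generated and projective with non-singular form, and
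\[H_2(\widehat W;\Z)=(\widehat H\otimes_\Lambda\Z)\oplus\Z[T].\]

All the blocks used to cut $z$ in Step 5 are remote. So the same cut can be made in $\widehat W$ with $\Lambda$ coefficients. It shows that $\widehat H$ is generated by inner classes, outer classes, and the submodule $\mathcal H$ spanned by the $x_\gamma$ with $\gamma\in\mathcal J$.

Let $p$ be the orthogonal projection onto $\mathcal H^\perp$. Let $H_{in}$ and $H_{out}$ be the images under $p$ of the inner and outer classes. An inner cycle $u$ can be pushed off $O$, and no $x_\gamma$ meets both $u$ and an outer cycle $v$. Therefore
\begin{equation}\label{eq:orth}
\lambda(pu,pv)=\lambda(u,v)-\sum_{\gamma\in\mathcal J}\pm\lambda(u,x_\gamma)\lambda(x_\gamma,v)=0.
\end{equation}
So the non-singular module $\mathcal H^\perp$ is the sum of two orthogonal submodules. It is then their direct sum, and $H_{out}$ is projective and non-singular.

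Lift $\mathcal H\oplus H_{out}$ to a submodule $\mathcal P$ of the external sum $\mathcal H\oplus H_2(O;\Lambda)$. The cycles representing $\mathcal P$ lie in $\mathcal U_{10}\subset W$, and they have the same intersection numbers in $W$ as in $\widehat W$.

We claim that $\mathcal P\otimes_\Lambda\Z\to H_2(W;\Z)$ is an isomorphism. It is injective because $\mathcal P$ is non-singular. Let $v\in H_2(O;\Z)$. The computation \eqref{eq:orth} over $\Z$ shows that $v$ has no $H_{in}$-component in $H_2(\widehat W;\Z)$. So there is $v'\in\mathcal P\otimes\Z$ such that $v-v'$ is a multiple of $[T]$ in $\widehat W$. Then $v-v'$ is orthogonal to all the generators in \eqref{eq:generate}, and hence is zero in $H_2(W;\Z)$. The claim now follows from \eqref{eq:generate}.

\medskip\noindent\textbf{Step 7: surgery.}
By Lemma~\ref{lem:diag}, $\mathcal P$ has an orthonormal basis after blow-ups in $\Omega$. We use \eqref{eq:tame} three times.

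First, the $\Z^2$-cover of $\mathcal U_{10}$ lifts to the universal cover of $\mathcal U_7$. So the basis is represented by spheres in $\mathcal U_7$ that are orthonormal over $\Z[\pi_1\mathcal U_7]$. Second, the reduced self-intersection numbers of these spheres vanish in $\mathcal U_4$. Indeed, there they come from $\Z[\pi_1T]$, where $\lambda$ determines them. Third, $\pi_1(\mathcal U_4)$ has abelian image in $\pi_1(W)$.

Apply Lemma~\ref{lem:surgery} with $\mathcal U=\mathcal U_4$. The resulting manifold $W'$ is a ribbon filling of $M(K\#-J)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{thm}\label{thm:main}
Let $K$ and $J$ be any knots.
\begin{itemize}
\item[a.] $P_m(K)\#-P_m(J)$ is homotopy ribbon if and only if $K\#-J$ is homotopy ribbon.
\item[b.] If $m\neq n$, then $P_m(K)\#-P_n(J)$ is homotopy ribbon if and only if both $K$ and $J$ are homotopy ribbon.
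\end{itemize}
\end{thm}

\begin{cor}\label{cor:inj}
Assume Conjecture~\ref{conj}. Then each $P_m:\C^{top}\to\C^{top}$ is injective, and for $m\ne n$ the images of $P_m$ and $P_n$ meet only in the class of the figure-eight knot. For every $k$ there is an injective satellite operator from $\C^{top}$ into $\mathcal F_k$.
\end{cor}

\begin{cor}\label{cor:genus}
Conjecture~\ref{conj} holds for all knots if and only if it holds for the knots of genus two with Alexander polynomial $(t^2-3t+1)^2$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' statements follow from Lemma~\ref{lem:easy}. For a., use the single axis $a_m$ with the pair $(K,J)$. For b., use the axes $a_m$ and $a_n$, made disjoint, with the pairs $(K,U)$ and $(U,J)$.

Conversely, let $X$ be the exterior of a homotopy ribbon disk for $P_m(K)\#-P_n(J)$, where possibly $m=n$. It lies in $B^4$, so its Kirby--Siebenmann invariant is trivial. Let $\sigma$ be given by Proposition~\ref{prop:group}. Using $\sigma$, regard $E_{P_n(J)}$ as obtained from $Y$ by inserting $E_J$ along the admissible knot $\sigma(a_n)$. With this description, the collapse $c$ extends over $X$.

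Suppose first that $m=n$ and that $\sigma$ is supported in a collar of $\partial Y$. Then $\sigma(a_n)=a_m$, and $(*)$ holds with one axis. By Theorem~\ref{thm:extract}, $K\#-J$ is homotopy ribbon.

In every other case, Lemma~\ref{lem:words} shows that $a_m$ and $\sigma(a_n)$ are independent, once an isotopy has made them disjoint. Then $(*)$ holds with these two axes and the pairs $(K,U)$ and $(U,J)$. By Theorem~\ref{thm:extract}, $K$ and $-J$ are homotopy ribbon. Hence so are $J$ and $K\#-J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inj}]
If $P_m(K)=P_n(J)$ in $\C^{top}$, then $P_m(K)\#-P_n(J)$ is homotopy ribbon by the conjecture. Theorem~\ref{thm:main} gives the first two statements.

The operator $K\mapsto P_m(K)\#R$ is then also injective. Its pattern is the ribbon knot $R\#R$, with axis in the commutator subgroup. So it maps $\C^{top}$ into $\mathcal F_0$ and $\mathcal F_j$ into $\mathcal F_{j+1}$ \cite{CHL}. Its $(k+1)$-st iterate is the required operator.
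\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
If $K$ is topologically slice, then so is $P_2(K)\#-P_2(U)$. This knot has genus two and the stated Alexander polynomial. If it is homotopy ribbon, then so is $K$, by Theorem~\ref{thm:main}.
\end{proof}

\section{Further Questions}\label{sec:questions}

\noindent\textbf{Questions:}
\begin{itemize}
\item[1.] Is $P_m$ injective on $\C^{top}$ without any hypothesis?

By Theorem~\ref{thm:main}, a failure of injectivity would disprove Conjecture~\ref{conj}. Surjectivity on fundamental groups enters our argument in three places. It produces the map to $Y\times I$, it concentrates the kernel of that map in degree two, and it gives \eqref{eq:paths}. The exterior of an arbitrary slice disk may have extra homology spread throughout the cover $Z$, and we do not know how to cap this off.

\item[2.] Is there a smooth version?

If the smooth slice-ribbon conjecture holds, then Theorem~\ref{thm:main} shows that $P_m(K)=P_m(J)$ in $\C$ implies $K=J$ in $\C^{top}$. Our method cannot give more, since Step 7 is topological. For the same reason it says nothing about the Whitehead double.

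\item[3.] Does Conjecture~\ref{conj} reduce to knots of genus one?

Our proof uses that the powers of the monodromy carry the axis to pairwise non-conjugate curves. The examples of \cite{CD} suggest that genus one slice patterns behave differently.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. 74 (1983).

\bibitem{CK} J.~C. Cha and T. Kim, \emph{Covering link calculus and iterated Bing doubles}, Geom. Topol. 12 (2008).

\bibitem{CLR} J.~C. Cha, C. Livingston and D. Ruberman, \emph{Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

\bibitem{CP} J.~C. Cha and M. Powell, \emph{Casson towers and slice links}, Invent. Math. 205 (2016).

\bibitem{CD} T.~D. Cochran and C.~W. Davis, \emph{Counterexamples to Kauffman's conjectures on slice knots}, Adv. Math. 274 (2015).

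\bibitem{CDR} T.~D. Cochran, C.~W. Davis and A. Ray, \emph{Injectivity of satellite operators in knot concordance}, J. Topol. 7 (2014); arXiv:1205.5058.

\bibitem{CH} T.~D. Cochran and S. Harvey, \emph{The geometry of the knot concordance space}, Algebr. Geom. Topol. 18 (2018).

\bibitem{CHL} T.~D. Cochran, S. Harvey and C. Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. 351 (2011).

\bibitem{COT} T.~D. Cochran, K.~E. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003).

\bibitem{Cohn} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{FQ} M.~H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{HP} M. Hedden and J. Pinz\'on-Caicedo, \emph{Satellites of infinite rank in the smooth concordance group}, Invent. Math. 225 (2021).

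\bibitem{KPRT} D. Kasprowski, M. Powell, A. Ray and P. Teichner, \emph{Embedding surfaces in $4$-manifolds}, Geom. Topol. 28 (2024).

\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Mas} B. Maskit, \emph{A theorem on planar covering surfaces with applications to $3$-manifolds}, Ann. of Math. 81 (1965).

\bibitem{MR} R.~J. Milgram and A.~A. Ranicki, \emph{The $L$-theory of Laurent extensions and genus $0$ function fields}, J. Reine Angew. Math. 406 (1990).

\bibitem{Mil} J. Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968.

\bibitem{Miy} K. Miyazaki, \emph{Nonsimple, ribbon fibered knots}, Trans. Amer. Math. Soc. 341 (1994).

\bibitem{OAI} OpenAI, \emph{A boundary-only obstruction to four-dimensional disk embedding}, preprint, 2026.

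\bibitem{PRT} M. Powell, A. Ray and P. Teichner, \emph{The $4$-dimensional disc embedding theorem and dual spheres}, Selecta Math. 31 (2025).

\bibitem{Ran} A. Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Princeton University Press, 1981.

\bibitem{Sch} M.-P. Sch\"utzenberger, \emph{Sur l'\'equation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre}, C. R. Acad. Sci. Paris 248 (1959).

\bibitem{Sta} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).

\bibitem{Str} R. Strebel, \emph{A homological approach to the derived series of a group}, Comment. Math. Helv. 49 (1974).

\bibitem{Wald} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
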